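# Ultimate efficiency of an atomic quantum memory for multimode frequency combs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the optical depth needed to store $M$ modes of light, such as the squeezed supermodes of a quantum frequency comb, in a single pass through $\Lambda$-type atomic ensembles. For arbitrary pumps, detunings and passive optics between the ensembles, we derive a closed-form bound on the efficiency that depends only on the optical depth per mode $d$. We show that it is attained in the limit of large $M$. The smallest error at large $d$ is $4\ln2/d$, less than half that of the usual optimized memory. Grading the pump intensity along each ensemble is enough to reach $4/d$ for any $M$.

---

Quantum information carried by light becomes far more useful when it can be stopped and released on demand. An optical frequency comb can carry many entangled modes in one beam [1], so a memory for such light must hold many modes at once and lose little of each. In an atomic ensemble, both demands draw on the same resource, the optical depth.

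Zheng, Mishina, Treps and Fabre [2] proposed to store $M$ supermodes of a comb in $M$ Raman ensembles [3] of optical depth $d$, each driven by its own pump comb. Storage of supermodes in one cell was studied later [4], and mode-selective Raman storage has been demonstrated [5]. For one mode, the standard optimum is that of Gorshkov *et al.* [6], who assume a pump that is uniform along the medium and find an error $2.9/d$ at each of the writing and reading stages. For many modes, Nunn *et al.* [7] compared several protocols numerically. At a mean efficiency of 70%, a total optical depth $D$ stores about $D/25$ modes with controlled inhomogeneous broadening, and $D/300$ with their broadened Raman scheme. To our knowledge, the best trade-off over all protocols has not been determined.

The aim of this paper is to find it. This is not a matter of optimizing $M$ separate memories, because the same atoms can act on several modes, and we will see that sharing them lowers the loss. We first improve the scheme of Ref. [2] by shaping the pumps in space. We then derive a bound for every single-pass memory and construct a memory that approaches it.

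We consider ensembles of $\Lambda$ atoms, initially in their ground state, which the signal crosses one after the other. Position is measured by the optical depth $x\in[0,D]$ already crossed, a resonant intensity being attenuated by $e^{-2x}$. Time is measured in the frame moving with the light, and we set $d=D/M$. As in Ref. [2], the teeth of a comb are collected in a column vector. A weak signal $\mathbf s$, the optical coherence $\mathbf P$ and the spin wave $b$ obey

$$
\partial_x\mathbf s=-\mathbf P,\qquad
(\gamma^{-1}\partial_t+1+i\Delta)\mathbf P=\mathbf s-\boldsymbol\Omega b,\qquad
(\partial_t+i\delta)b=\boldsymbol\Omega^\dagger\mathbf P. \tag{1}
$$

Here $\gamma$ is the optical decay rate, $\Delta$ the diagonal matrix of one-photon detunings in units of $\gamma$, $\delta$ the two-photon detuning and $\boldsymbol\Omega$ the pump. We let $\boldsymbol\Omega$, $\Delta$ and $\delta$ depend arbitrarily on $x$ and $t$, and we allow any passive linear optics between ensembles. With a single component, Eqs. (1) are the model of Ref. [6], which covers transparency-based, Raman and photon-echo storage. The Langevin noises are in vacuum and drop out of normally ordered moments, so Eqs. (1) can be read as equations for mode amplitudes.

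For a large common detuning, with $\mathbf g=i\boldsymbol\Omega/\Delta$ fixed and the Stark shift absorbed in $\delta$, they reduce to the Raman equations

$$
\partial_x\mathbf s=-\mathbf g\,b,\qquad (\partial_t+|\mathbf g|^2+i\delta)b=\mathbf g^\dagger\mathbf s. \tag{2}
$$

Reference [2] takes $\delta=0$ and a constant induced decay rate $|\mathbf g|^2=\gamma_s$.

Two properties of these equations will be needed. The first is the balance $\partial_t(|b|^2+|\mathbf P|^2/\gamma)=2\,\mathrm{Re}\,\mathbf s^\dagger\mathbf P-2|\mathbf P|^2$. Integrated over the writing stage, which ends at time $T$, it gives

$$
2|b(x,T)|^2\le\|\mathbf s\|^2-\|\mathbf s+2\partial_x\mathbf s\|^2, \tag{3}
$$

where the norm is taken over teeth and time. For the reading stage, the left-hand side changes sign.

The second is reciprocity. Let $(\mathbf s_2,\mathbf P_2,b_2)$ solve Eqs. (1) with $\partial_x$ and $\partial_t$ reversed and $\boldsymbol\Omega$ conjugated. Substitution gives

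$$
\partial_x(\mathbf s_2^{\mathrm T}\mathbf s)+\partial_t(b_2b-\mathbf P_2^{\mathrm T}\mathbf P/\gamma)=0.
$$

Every reading process is therefore the transpose of a writing process, run backward with time-reversed controls [6]. Both properties also hold for Eqs. (2), the second up to a sign.

Given $M$ orthonormal input modes, writing is a linear map $\mathcal W$ from their amplitudes $\mathbf a\in\mathbb C^M$ to $b(x,T)$. Any optical coherence left at time $T$ is lost. Reading, in one more pass in either direction, is a map $\mathcal R$ from $b$ to the outgoing signal. The efficiencies $\eta_1,\dots,\eta_M$ are the eigenvalues of $(\mathcal{RW})^\dagger\mathcal{RW}$. When they all equal $\eta$ and the other modes are in vacuum, each retrieved mode is $\sqrt\eta\,\hat a_m+\sqrt{1-\eta}\,\hat v_m$, with $\hat v_m$ in vacuum. The covariance matrices then obey the relation put forward in Ref. [2],

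$$
\mathbb I-\mathcal C_{\rm out}=\eta\,(\mathbb I-\mathcal C_{\rm in}). \tag{4}
$$

To bound $\eta$, it suffices to study one stage. Suppose that all writing processes in a class closed under reversal obey $\mathrm{Tr}\,\mathcal W^\dagger\mathcal W\le M\bar\eta$. Applying this to the transpose of $\mathcal R$ and to the outgoing modes shows that reading $M$ orthonormal spin waves obeys the same bound, and conversely. Factorizing $\mathcal{RW}$ through the range of $\mathcal W$ and using the arithmetic–geometric mean inequality on each factor, we get

$$
(\eta_1\cdots\eta_M)^{1/M}\le\bar\eta^{\,2}. \tag{5}
$$

Note that the value $\eta=(1-e^{-d})^2$ quoted in Ref. [2] is not attainable. The factor $1-e^{-d}$ is the amplitude removed from a stationary beam, which includes light lost by scattering during writing. For a flat normalized pulse, Eqs. (2) imply that $n_b=\int|b|^2\mathrm dx$ obeys $\dot n_b\le-2\gamma_sn_b+1/T$. The stored fraction is thus at most $1/(2\gamma_sT)$, below 1% in the regime $\gamma_sT\ge20\pi$ considered there. The proper benchmark for that architecture is the total error $5.8/d$ of Ref. [6].

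Let us first store one supermode $\boldsymbol\psi$, with any normalized envelope $f(t)$, in an ensemble of depth $d$. Put $N(t)=\int^t|f|^2$, and choose a real function $\sigma(x)$ with $\sigma(0)=1$ and $\nu=-2\sigma'(\sigma+\sigma')>0$. Substitution shows that Eqs. (2) with $\delta=0$ are solved by

$$
\mathbf g=-\frac{\sigma'f}{\sqrt{\nu N}}\,\boldsymbol\psi,\qquad \mathbf s=\sigma f\boldsymbol\psi,\qquad b=\sqrt{\nu N}. \tag{6}
$$

The pump diverges where $N$ vanishes. Leaving it off until $N=N_0$ changes the stored wave by at most $\sqrt{N_0}$ in norm, since the evolution without input is contractive.

The choice $\sigma=1-x/(d+2)$ corresponds to $|\mathbf g|^2=|f|^2/[2(d+1-x)N]$ and stores a fraction $\int_0^d\nu\,\mathrm dx=d/(d+2)$. The spin wave is real, so backward reading, assumed phase matched, gives

$$
\eta_{\rm b}=\left(\frac d{d+2}\right)^2\simeq1-\frac4d. \tag{7}
$$

No control does better for one mode. Indeed, with $\sigma=\|\mathbf s\|$ we have $|\sigma'|\le\|\partial_x\mathbf s\|$. Equation (3) and the Cauchy–Schwarz inequality then bound the stored fraction by $1-\sigma(d)^2-2[1-\sigma(d)]^2/d\le d/(d+2)$.

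Equation (7) equals the optimum for a cavity of cooperativity $d/2$ [8], and the time dependence of the pump is the one found there. A spatial profile of the same form was introduced heuristically for ordered atomic arrays [9].

For forward reading, as in Ref. [2], we rotate the signal gradually from the input mode to the output mode, an idea used in resonant four-wave mixing [10]. Take

$$
\zeta=\sigma+i\mu=\exp[x(e^{i\phi}-1)/2],\qquad d\sin\phi+2\phi=\pi,\qquad 0<\phi<\pi/2.
$$

With $\theta=\arg\zeta\le\pi/2-\phi$, we have $2\nu=|\zeta|^2[\cos^2\theta-\cos^2(\theta+\phi)]>0$. Since $|\zeta+2\zeta'|=|\zeta|$, also $\nu=2\mu'(\mu+\mu')$. The reading pump $\mathbf g=\mu'f\boldsymbol\psi/\sqrt{\nu(1-N)}$ then yields $b=\sqrt{\nu(1-N)}$ and $\mathbf s=-\mu f\boldsymbol\psi$, so that

$$
\eta_{\rm f}=\mu(d)^2=\cos^2\!\phi\;e^{-d(1-\cos\phi)}\simeq1-\frac{\pi^2}{2d}. \tag{8}
$$

This too is optimal for one mode read forward from one ensemble. For any pump, let $\sigma$ and $\mu$ be the norms of the signal during the two stages. Adding the two versions of Eq. (3) gives $|1+2\zeta'/\zeta|\le1$, whence $\zeta(d)=e^{d(w-1)/2}$ with $|w|\le1$. Setting $\mathrm{Im}\,w=\sin\phi$, we obtain $\mu(d)\le e^{-d(1-\cos\phi)/2}\sin\theta$, with $\theta=\frac d2\sin\phi\in[0,\pi/2]$. The logarithmic derivative of this bound is proportional to $\cos(\theta+\phi)$, so its maximum is Eq. (8).

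A supermode orthogonal to the pump crosses the ensemble unchanged. This gives our first result: *with graded pumps, the $M$ ensembles of Ref. [2] realize Eq. (4), for any $M$ and any envelope, with the efficiency (7) in backward reading and (8) in forward reading.* Both errors are below $5.8/d$.

No Raman memory with a spatially uniform pump intensity can exceed Eq. (7), whatever its mode shapes, phases and frequency gradients. To see this, read $M$ orthonormal spin waves with $|\mathbf g|^2=\gamma_s(t)$. Their Gram matrix obeys $\dot B=-2\gamma_sB-E^\dagger E$, where $E$ maps their amplitudes to $\int\mathbf g\,b\,\mathrm dx$. Bessel's inequality gives $\mathrm{Tr}(EB^{-1}E^\dagger)\le D\gamma_s$. With $\tau=\int\gamma_s\mathrm dt$, it follows that $\det B\ge e^{-(2M+D)\tau}$, hence $\mathrm{Tr}B\ge Me^{-(d+2)\tau}$. The part not retrieved, $\mathrm{Tr}B+2\int\mathrm{Tr}B\,\mathrm d\tau$, is then at least $2M/(d+2)$, and Eq. (5) applies.

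We now turn to the general multimode problem. Its solution rests on a function defined for $\mathrm{Re}\,u>0$ by

$$
\ln Z(u)=\frac d\pi\int_0^\pi\ln\!\left[1+\frac{\cot^2(\varphi/2)}{u^2}\right]\frac{\mathrm d\varphi}{d^2+\varphi^2}. \tag{9}
$$

This is a Wiener–Hopf factor of the kind met in radiative transfer [11], and we derive the properties we need. It is analytic, has no zero, and tends to 1 at infinity. It extends continuously to the imaginary axis except at the origin, where it grows as $u^{-\alpha}$ with $\alpha=\frac2\pi\arctan(\pi/d)<1$.

At $u=i\omega$ with $\omega>0$, the logarithm in Eq. (9) has imaginary part $-\pi$ for $\varphi<\varphi_\omega=2\,\mathrm{arccot}\,\omega$, and zero otherwise. Hence $\arg Z(i\omega)=-\arctan(\varphi_\omega/d)$, and $r(\omega)=\mathrm{Re}\,Z(i\omega)$ is positive. Poisson's formula gives, for real $u>0$,

$$
h(u)\equiv uZ(u)=\frac2\pi\int_0^\infty\chi(u,\omega)\,r(\omega)\,\mathrm d\omega,\qquad \chi=\frac{u^2}{u^2+\omega^2}. \tag{10}
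$$

In particular, $h$ increases strictly from $h(0)=0$.

Consider next

$$
\Phi(u)=\frac1{Z(u)}\left[1+\frac1d\ln\frac{u+1}{u-1}\right].
$$

At $u=i\omega$ the bracket equals $1-i\varphi_\omega/d$, which has the same phase as $Z$, so $\Phi(i\omega)=1/r(\omega)$ is real. By Schwarz reflection, $\Phi$ is an analytic function of $u^2$ outside $[0,1]$. It tends to 1 at infinity, is bounded near 0, and has a logarithmic singularity at 1. Above the cut its imaginary part is $-\pi/[d\,Z(u)]$. Cauchy's formula therefore yields

$$
\frac1{r(\omega)}=1-q_*(\omega),\qquad q_*(\omega)=\frac2d\int_0^1\frac{\chi(u,\omega)}{h(u)}\,\mathrm du. \tag{11}
$$

Two integrals follow. Since $r-1=rq_*$, Eqs. (10) and (11) give $\frac1\pi\int_0^\infty(r-1)\,\mathrm d\omega=1/d$. For the integral of $\ln r$ we integrate by parts, the boundary terms vanishing because $r=O(\omega^{-\alpha})$ at 0 and $\ln r=O(\omega^{-2})$ at infinity. Using $(\ln r)'=rq_*'$ and $-\omega\partial_\omega\chi=u\partial_u\chi$, we find $\frac1\pi\int_0^\infty\ln r\,\mathrm d\omega=v_1/d$, where $v_1=\int_0^1uh'(u)/h(u)\,\mathrm du$. Thus

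$$
\frac1\pi\int_0^\infty(r-1-\ln r)\,\mathrm d\omega=\frac{1-v_1}d. \tag{12}
$$

Take now any writing process. Let $S(x)$ be the map from $\mathbf a$ to the signal at depth $x$, let $G=S^\dagger S$, and write $b(x,T)=\boldsymbol\beta(x)^\dagger\mathbf a$. By linearity we may normalize the inputs so that $G(0)=Z(1)\,\mathbb I$. With $Y=S+2S'$, Eq. (3) is the matrix inequality $Y^\dagger Y\le G-2\boldsymbol\beta\boldsymbol\beta^\dagger$. There is therefore a vector $\mathbf y$ with $|\mathbf y|\le1$ such that

$$
\sqrt2\,\boldsymbol\beta=G^{1/2}\mathbf y,\qquad Y^\dagger Y\le G^{1/2}(\mathbb I-\mathbf y\mathbf y^\dagger)G^{1/2}. \tag{13}
$$

Since $G$ decreases with $x$, we can write $G=h(U)$ with $0\le U\le\mathbb I$. Define $v$ by $v(0)=0$ and $v'(h(u))=1/Z(u)$. This function is increasing and continuously differentiable, and it satisfies $v(Z(1))=v_1$ and $v'(G)G=U$. Then

$$
\frac{\mathrm d}{\mathrm dx}\mathrm{Tr}\,v(G)=\mathrm{Re\,Tr}[v'(G)S^\dagger Y]-\mathrm{Tr}\,U\le\mathrm{Tr}\,\tilde U-\mathrm{Tr}\,U, \tag{14}
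$$

where $\tilde U=[U(\mathbb I-\mathbf y\mathbf y^\dagger)U]^{1/2}$. For the inequality, use the polar decomposition of $S$ to bound the first trace by the trace norm of $Yv'(G)G^{1/2}$, and apply Eq. (13).

Put $q(\omega)=\mathbf y^\dagger\chi(U,\omega)\mathbf y$. Because $\tilde U^2$ differs from $U^2$ by a term of rank one, $\det(\tilde U^2+\omega^2)=(1-q)\det(U^2+\omega^2)$. The identity $\int_0^\infty\ln(1+u^2/\omega^2)\,\mathrm d\omega=\pi u$ then gives

$$
\mathrm{Tr}\,\tilde U-\mathrm{Tr}\,U=\frac1\pi\int_0^\infty\ln(1-q)\,\mathrm d\omega. \tag{15}
$$

On the other hand, Eq. (10) gives $|\boldsymbol\beta|^2=\frac12\mathbf y^\dagger h(U)\mathbf y=\frac1\pi\int_0^\infty rq\,\mathrm d\omega$. The inequality $\ln X\le X-1$, with $X=r(1-q)$, reads $rq+\ln(1-q)\le r-1-\ln r$. Together with Eq. (12), it leads to

$$
|\boldsymbol\beta|^2+\frac{\mathrm d}{\mathrm dx}\mathrm{Tr}\,v(G)\le\frac{1-v_1}d. \tag{16}
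$$

Passive optics between ensembles cannot increase $G$, and hence cannot increase $\mathrm{Tr}\,v(G)$. Integrating Eq. (16) over $D=Md$ gives $\int|\boldsymbol\beta|^2\mathrm dx\le Mv_1+M(1-v_1)=M$. In view of our normalization,

$$
\frac1M\mathrm{Tr}\,\mathcal W^\dagger\mathcal W\le\frac1{Z(1)}. \tag{17}
$$

Inhomogeneous broadening is covered as well. Equation (16) holds for the contribution of each frequency class and can be averaged, $D$ being the optical depth summed over the classes.

Let us show that this bound can be approached. We take supermodes with a common envelope, $\mathbf s=\mathbf a(x)f(t)$, and the pump $\boldsymbol\Omega=\mathbf c\,f/(2\sqrt N)$ with $\delta=0$. For a pulse long compared with $1/\gamma$, the term $\gamma^{-1}\partial_t$ can be dropped, and Eqs. (1) are solved by $\mathbf P=K\mathbf af$ with

$$
\partial_x\mathbf a=-K\mathbf a,\qquad b=\sqrt N\,\mathbf c^\dagger K\mathbf a,\qquad K^{-1}=\mathbb I+i\Delta+\tfrac12\mathbf c\mathbf c^\dagger. \tag{18}
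$$

This approximation is controlled: for $f\propto e^{\kappa t}$, keeping the term only adds $\kappa/\gamma$ to $K^{-1}$, which can be made arbitrarily small. Between ensembles we use only fixed unitary mixers of the teeth, which leave the envelope untouched. A mixer before and after an ensemble turns $\Delta$ into any Hermitian matrix with the same eigenvalues.

Fix an integer $n$, and set $\epsilon=1/(n+1)$, $u_j=j\epsilon$ and

$$
U=\mathrm{diag}(u_1,\dots,u_n),\qquad y_j=\sqrt{\frac{2\epsilon}{d\,h(u_{j+1})}},\qquad j=1,\dots,n.
$$

Since $h$ and $\chi$ increase with $u$, comparison with Eq. (11) shows that $|\mathbf y|^2<q_*(0)\le1$ and $q\le q_*$, so that $1/(1-q)\le r$. Define the real matrices

$$
A=\tilde UU^{-1},\qquad K=\tfrac12(\mathbb I-A).
$$

They satisfy $A^{\mathrm T}A=\mathbb I-\mathbf y\mathbf y^{\mathrm T}$ and $AU=UA^{\mathrm T}$.

The matrix $K$ is invertible. Indeed, $A\mathbf a=\mathbf a$ implies $\mathbf y^{\mathrm T}\mathbf a=0$ and $A^{\mathrm T}\mathbf a=\mathbf a$, hence $AU\mathbf a=U\mathbf a$. Iterating gives $\mathbf y^{\mathrm T}U^k\mathbf a=0$ for all $k$, which forces $\mathbf a=0$ because the $u_j$ are distinct and the $y_j$ nonzero.

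With $\mathbf c=(K^{\mathrm T})^{-1}\mathbf y/\sqrt2$, the relation for $A^{\mathrm T}A$ becomes $K^{-1}+(K^{-1})^{\mathrm T}=2\,\mathbb I+\mathbf c\mathbf c^{\mathrm T}$. Thus $K$ has the form (18) with $\Delta$ Hermitian, and the stored wave is $b(x,T)=\mathbf y^{\mathrm T}\mathbf a(x)/\sqrt2$. The eigenvalues of $\Delta$ are distinct, so they can be assigned to $n$ different teeth. Otherwise an eigenvector orthogonal to $\mathbf c$ would give $A$ an eigenvalue of modulus 1, whereas $A$ is similar to a positive matrix and has no eigenvalue 1.

Differentiating $\tilde U^2=U(\mathbb I-\mathbf y\mathbf y^{\mathrm T})U$ at fixed $\mathbf y$ gives $\partial\,\mathrm{Tr}\,\tilde U/\partial u_j=A_{jj}$. Equations (15) and (10) then yield

$$
0\le2K_{jj}=\frac{y_j^2}\pi\int_0^\infty\frac{\partial_u\chi(u_j,\omega)}{1-q}\,\mathrm d\omega\le\frac{y_j^2}2h'(u_j)\le\frac\epsilon d\,\frac{h'(u_j)}{h(u_j)}. \tag{19}
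$$

We call a *section* a chain of $2^nL$ equal thin ensembles of total depth $d$. In successive ensembles, the mixers replace $(K,\mathbf y)$ by $(\Sigma K\Sigma,\Sigma\mathbf y)$, where $\Sigma$ runs cyclically through the $2^n$ diagonal sign matrices. As $L\to\infty$, the Lie–Trotter formula shows that the off-diagonal terms average out. Each of the $n$ channels of the section then obeys $\partial_xa_j=-K_{jj}a_j$, and the stored excitation per unit depth is $\frac12\sum_jy_j^2|a_j|^2$.

We now place $M+n-1$ sections in a row. Supermode $m$ occupies channel $n$ in section $m$, channel $n-1$ in section $m+1$, and so on down to channel 1. It bypasses the other sections. All supermodes have the same history, so $\mathcal W^\dagger\mathcal W\to\eta_{\rm w}\mathbb I$ as $L\to\infty$. By Eq. (19),

$$
\eta_{\rm w}\ge\sum_{j=1}^n\frac\epsilon{h(u_{j+1})}\exp\!\left[-\epsilon\sum_{k=j}^n\frac{h'(u_k)}{h(u_k)}\right]. \tag{20}
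$$

Keep only the terms with $u_j\ge u_0>0$. As $n\to\infty$, the exponential tends uniformly to $h(u_j)/h(1)$, and the sum tends to $(1-u_0)/Z(1)$. Since $u_0$ is arbitrary, $\eta_{\rm w}$ approaches the bound (17).

The depth per mode is $(M+n-1)d/M$, which tends to $d$ for $M\gg n$, and $Z(1)$ is continuous in $d$. Finally, $\mathcal W$ is real, so backward reading returns the amplitudes $\mathcal W^{\mathrm T}\mathcal W\mathbf a\to\eta_{\rm w}\mathbf a$ in the time-reversed modes. A passive attenuator removes any residual inequality between the modes.

Combining this construction with Eqs. (5) and (17), and evaluating Eq. (9) at $u=1$, we obtain

$$
\boxed{\;\eta_{\max}(d)=\exp\!\left[\frac{4d}\pi\int_0^\pi\frac{\ln\sin(\varphi/2)}{d^2+\varphi^2}\,\mathrm d\varphi\right]\;} \tag{21}
$$

This formula is our main result. *For every $M$, a single-pass memory of total optical depth $Md$ has efficiencies whose geometric mean is at most $\eta_{\max}(d)$. Conversely, for every $\eta<\eta_{\max}(d)$ and all sufficiently large $M$, a memory of total optical depth at most $Md$ realizes Eq. (4) with efficiency $\eta$ on $M$ supermodes.*

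Since $\int_0^\pi\ln\sin(\varphi/2)\,\mathrm d\varphi=-\pi\ln2$, we have

$$
\ln\eta_{\max}=-\frac{4\ln2}d+O(d^{-3}). \tag{22}
$$

The error coefficient thus falls from 5.8 for uniformly pumped ensembles to 4 for graded pumps, and to $4\ln2\simeq2.77$ at the optimum. The last step is a collective effect, because 4 is already optimal for $M$ separate single-mode memories. Each atom acts on modes that are at different stages of their absorption, and the detunings of the teeth minimize the optical coherence, which is the source of the loss.

At the depth $d=4$ used in Ref. [2], the closed forms give $\eta_{\rm f}\simeq0.42$, $\eta_{\rm b}\simeq0.44$ and $\eta_{\max}\simeq0.51$. For an efficiency of 70% in every mode, graded pumps store $M\simeq D/10.2$ modes and the optimum is $M\simeq D/7.7$, more than three times the value $D/25$ of Ref. [7].

By Eq. (4), a squeezed variance $V$, in shot-noise units, is retrieved as $1-\eta(1-V)$. A memory obeying Eq. (4) therefore needs $D>26M$ to deliver 10 dB of squeezing in $M$ supermodes, however strong the input squeezing. The fidelity for a pure squeezed supermode with covariance block $\mathcal C_m$ keeps the form found in Ref. [2],

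$$
\mathcal F_m=2\,[4+(1-\eta^2)\,\mathrm{Tr}(\mathcal C_m-\mathbb I)]^{-1/2},
$$

now with $\eta$ given by Eq. (7), (8) or (21). Because the loss is the same in every mode, Eq. (4) holds in any mode basis and applies equally to entangled comb states such as cluster states.

The bound assumes that each atom meets the signal once per stage and scatters independently of the others. It does not apply to cavities [8], to illumination from both ends [12] or to ordered arrays [9], and atoms addressed by different transverse modes must all be counted in $D$. The construction that attains it uses many ideal mixers and teeth at prescribed detunings, so it establishes the limit rather than a practical design. For finite $M>1$, or without mixers, the exact optimum lies between $\eta_{\rm b}$ and $\eta_{\max}$ and remains open.

In conclusion, we have found the exact trade-off between efficiency and optical depth per mode for the single-pass storage of highly multimode light. We have also shown that grading the pump intensity, with no other change to a chain of Raman ensembles read backward, brings the error at large optical depth within a factor $1/\ln2$ of this limit for any number of supermodes.

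---

[1] J. Roslund, R. Medeiros de Araújo, S. Jiang, C. Fabre, and N. Treps, Nat. Photonics **8**, 109 (2014).

[2] Z. Zheng, O. Mishina, N. Treps, and C. Fabre, arXiv:1411.5932.

[3] A. E. Kozhekin, K. Mølmer, and E. Polzik, Phys. Rev. A **62**, 033809 (2000).

[4] A. D. Manukhova, K. S. Tikhonov, T. Yu. Golubeva, and Yu. M. Golubev, arXiv:1611.00703.

[5] S. Zhang *et al.*, arXiv:2603.06558.

[6] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033805 (2007).

[7] J. Nunn *et al.*, Phys. Rev. Lett. **101**, 260502 (2008).

[8] A. V. Gorshkov, A. André, M. D. Lukin, and A. S. Sørensen, Phys. Rev. A **76**, 033804 (2007).

[9] A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht, H. J. Kimble, and D. E. Chang, Phys. Rev. X **7**, 031024 (2017).

[10] C.-Y. Lee *et al.*, Opt. Express **24**, 1008 (2016).

[11] S. Chandrasekhar, *Radiative Transfer* (Oxford University Press, 1950).

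[12] J. L. Everett *et al.*, Phys. Rev. A **98**, 063846 (2018).
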